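\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{mytheorem}{Theorem}
\renewcommand{\themytheorem}{\Alph{mytheorem}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{vol}

\title[Gradient estimates under integral Ricci bounds]{An elementary proof of gradient estimates under integral Ricci bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marini, Pigola and Veronelli proved that, for $p>n$, the estimate $\|\nabla u\|_{L^p}\le C(\|u\|_{L^p}+\|\Delta u\|_{L^p})$ holds on a complete $n$-manifold whose Ricci curvature below a given level has small $L^{p/2}$ average on unit balls. We give a short, self-contained proof from the Bochner formula and the Riccati inequality along geodesics. It needs no isoperimetric estimate, Moser iteration, volume comparison theorem or covering lemma.
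\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a complete Riemannian manifold of dimension $n\ge2$, with Laplacian $\Delta=\Div\nabla$. For $1<p<+\infty$, an \emph{$L^p$-gradient estimate} on $M$ is an inequality of the form
\begin{equation}\label{eq:GE}
\|\nabla u\|_{L^p(M)}^p\le C\left(\|u\|_{L^p(M)}^p+\|\Delta u\|_{L^p(M)}^p\right),\qquad\forall u\in C_c^\infty(M).
\end{equation}

For $p\le 2$ completeness is enough, by work of Coulhon and Duong, \cite{CD}. For $p>2$ the estimate holds when the Ricci curvature has a constant lower bound, as shown by Cheng, Thalmaier and Thompson, \cite{CTT}, and it can fail otherwise, \cite{MPV}. The survey \cite{P} describes its relation to Riesz transforms and Calder\'on--Zygmund inequalities.

Marini, Pigola and Veronelli, \cite{MPV}, replaced the pointwise bound by an integral one. Write $a_\pm=\max\{\pm a,0\}$, and let $\min\Ric$ be the lowest eigenvalue of the Ricci tensor. For $K\in\mathbb R$, $s\ge1$ and $R>0$, put
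\[
\rho_K=\big(\min\Ric-(n-1)K\big)_-,\qquad
k(s,R,K)=\sup_{x\in M}R^2\left(\fint_{B_R(x)}\rho_K^{\,s}\right)^{1/s}.
\]
The purpose of this note is to give a simpler proof of their main theorem.

\begin{mytheorem}\label{thm:main}
Let $n<p<+\infty$ and $K\in\mathbb R$. There are $\varepsilon=\varepsilon(p,n,K)>0$ and $C=C(p,n,K)>1$ such that \eqref{eq:GE} holds on every complete $n$-dimensional Riemannian manifold with $k(p/2,1,K)\le\varepsilon$.
\end{mytheorem}

The proof in \cite{MPV}, which also appears in the later paper with Meda, \cite{MMPV}, integrates a pointwise bound for $|\nabla u|$ due to Dai, Wei and Zhang, \cite[Theorem 1.9]{DWZ}, and sums over a covering. The difficulty lies in that bound. It is obtained by Moser iteration from a local Sobolev inequality. This inequality is the main result of \cite{DWZ}, and it rests on the comparison theorems of Petersen and Wei, \cite{PW}, on a lemma of Gromov and on a Vitali covering argument. Another approach to \eqref{eq:GE} uses the Riesz transform under Kato type conditions, see \cite{MO}. It requires heat kernel bounds, which in the present setting are deduced in \cite{DWZ} from the same Sobolev inequality.

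Our proof bounds $u$ pointwise instead of $\nabla u$. Since $p>n$, this can be done one geodesic at a time, and gives a Morrey inequality. An integration by parts in the Bochner formula then controls the local $L^p$ norm of $\nabla u$ by $\sup|u|$, with the curvature appearing exactly to the power $p/2$. The Morrey inequality also contains the volume doubling property, so the local estimates can be added up by Fubini's theorem.

\begin{remark}
The theorem is stated in \cite{MPV} for $K\ge0$, while \cite{MMPV} measures the curvature below a nonpositive level. Allowing every real $K$ covers both versions. No lower bound on the volume of balls is assumed.
\end{remark}

\begin{remark}
The devices we combine have known origins. Multiplying the Riccati inequality by the volume density and by a power of the mean curvature is the idea of \cite[Lemma 2.2]{PW}; in Lemma \ref{lem:poincare} we insert a function vanishing at the centre into that computation. Related results are the Hardy inequalities of \cite{MWZ} and the segment inequality of \cite{C}. Lemma \ref{lem:local} is an instance of the integral Bernstein method, see \cite{L}. It uses the refined Kato inequality, as in \cite{Y}, and the usual integration by parts behind interpolation inequalities, as in \cite{GP}. The passage from a local to a global estimate is an averaged form of the one in \cite{MPV}. None of these papers is needed to follow the proof.
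\end{remark}

\section{$L^p$-gradient estimates}

We fix $p>n$ and $K\in\mathbb R$, and set
\[
q=\frac{n+p}{2},\qquad \rho=\rho_K,\qquad\kappa=(n-1)|K|,\qquad V(x)=\vol B_1(x).
\]
Thus $2\le n<q<p$ and $\Ric\ge-(\kappa+\rho)g$. All constants depend only on $p$, $n$ and $K$, and $C$ may change from line to line. By Young's inequality we mean
\[
a^{m-s}b^s\le\delta a^m+C(m,s,\delta)\,b^m\qquad(a,b\ge0,\quad 0<s<m,\quad\delta>0).
\]

We begin with a Poincar\'e inequality for functions that vanish at one point. It holds on every complete manifold.

\begin{lemma}\label{lem:poincare}
There is a constant $A$ such that, for every $y\in M$ and every Lipschitz function $v\ge0$ with $v(y)=0$,
\[
\int_{B_1(y)}v^q\le A\int_{B_1(y)}\left(|\nabla v|^q+\rho^{q/2}v^q\right).
\]
\end{lemma}

\begin{proof}
In polar coordinates at $y$ the volume element is $J(t,\theta)\,dt\,d\theta$. Up to a null set, $B_1(y)$ is the region $0<t<\ell(\theta)$, where $\ell(\theta)$ is the minimum of $1$ and the cut distance in the direction $\theta$. Fix $\theta$, and let a prime denote $\partial_t$. The mean curvature $h=J'/J$ satisfies the Riccati inequality
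\[
h'\le-\frac{h^2}{n-1}+\kappa+\rho\qquad\text{on }(0,\ell),
\]
and $J\sim t^{n-1}$, $h\sim(n-1)/t$ as $t\to0$; see \cite[Chapter III]{Ch}.

Put $W=(1+h_+^{q-1})J$. Since $q>2$, this function is $C^1$, and
\begin{align*}
W'&=\left[(q-1)h_+^{q-2}h'+h_+^q+h\right]J\\
&\le\left[-\frac{q-n}{n-1}h_+^q+(q-1)(\kappa+\rho)h_+^{q-2}+h_+\right]J.
\end{align*}
Hence, with $w=vh_+$, for almost every $t$ we have
\begin{align*}
(v^qW)'\le\Big[-\frac{q-n}{n-1}w^q&+qw^{q-1}|v'|+(q-1)w^{q-2}(\kappa+\rho)v^2\\
&+wv^{q-1}+qv^{q-1}|v'|\Big]J.
\end{align*}
The coefficient of $w^q$ is negative because $q>n$. By Young's inequality this term absorbs the lower powers of $w$. As $J\le W$, we are left with
\[
(v^qW)'\le C\left(|v'|^q+\rho^{q/2}v^q\right)J+Cv^qW.
\]
Moreover $v=O(t)$, so $v^qW=O(t^n)$ tends to $0$ as $t\to0$. Since $\ell\le1$, Gronwall's lemma gives
\[
(v^qJ)(t)\le(v^qW)(t)\le Ce^{C}\int_0^\ell\left(|v'|^q+\rho^{q/2}v^q\right)J\,ds,\qquad 0<t<\ell.
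\]
Integrate over $t\in(0,\ell)$ and then over $\theta$, and use $|v'|\le|\nabla v|$.
\end{proof}

We now fix $\varepsilon\in(0,1]$ so that $A\varepsilon^{q/2}\le2^{-q-1}$. The next lemma is the only place where $\varepsilon$ has to be small.

\begin{lemma}\label{lem:morrey}
If $k(p/2,1,K)\le\varepsilon$, then for all $u\in C^\infty(M)$ and $y\in M$,
\begin{equation}\label{eq:morrey}
|u(y)|^p\,V(y)\le C\int_{B_{1/8}(y)}\left(|u|^p+|u|^{p-q}|\nabla u|^q\right).
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity we may assume $|u(y)|=1$. Consider the Lipschitz functions
\[
\varphi=\big(1-8d(y,\cdot)\big)_+|u|^{p/q},\qquad v=(1-\varphi)_+.
\]
Then $v(y)=0$, $0\le v\le1$ and $|\nabla v|\le|\nabla\varphi|$. Also $\varphi+v\ge1$, so $\varphi^q+v^q\ge2^{-q}$. By H\"older's inequality, $\int_{B_1(y)}\rho^{q/2}\le\varepsilon^{q/2}V(y)$. Lemma \ref{lem:poincare} therefore gives
\[
2^{-q}V(y)\le\int_{B_1(y)}\left(\varphi^q+v^q\right)\le\int_{B_1(y)}\left(\varphi^q+A|\nabla\varphi|^q\right)+A\varepsilon^{q/2}V(y).
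\]
The last term is at most half of the left-hand side. To conclude, note that $\varphi$ vanishes outside $B_{1/8}(y)$, and that on this ball $\varphi\le|u|^{p/q}$ and $|\nabla\varphi|\le8|u|^{p/q}+\frac pq|u|^{p/q-1}|\nabla u|$.
\end{proof}

The local gradient estimate also holds on every complete manifold.

\begin{lemma}\label{lem:local}
Let $u\in C^\infty(M)$ and $x\in M$, and let $S=\sup_{B_{1/4}(x)}|u|$. Then
\begin{equation}\label{eq:local}
\int_{B_{1/8}(x)}|\nabla u|^p\le C\int_{B_{1/4}(x)}|\Delta u|^p+CS^p\int_{B_{1/4}(x)}\left(1+\rho^{p/2}\right).
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity we may assume $S=1$. We work on $B_{1/4}(x)$, and write
\[
F=\sqrt{1+|\nabla u|^2},\quad H=\Hess u,\quad E=F^{p-4}|H|^2,\quad Q=F^{p-2}\left(1+\rho+|\Delta u|^2\right).
\]
Let $\lambda$ be an eigenvalue of $H$ of largest modulus. From $F\nabla F=H(\nabla u)$ we get $|\nabla F|\le|\lambda|\le|H|$. The Cauchy--Schwarz inequality for the other $n-1$ eigenvalues reads $(\Delta u-\lambda)^2\le(n-1)(|H|^2-\lambda^2)$, whence
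\begin{equation}\label{eq:kato}
|\nabla F|^2\le\lambda^2\le\frac{n-1}{n}|H|^2+|H||\Delta u|.
\end{equation}

We compute the divergence of the two vector fields
\[
X=F^{p-4}\left(F\nabla F-\Delta u\,\nabla u\right),\qquad Y=uF^{p-2}\nabla u.
\]
The Bochner formula says that $\Div(F\nabla F-\Delta u\,\nabla u)=|H|^2-|\Delta u|^2+\Ric(\nabla u,\nabla u)$. Thus
\begin{align*}
\Div X=F^{p-4}\Big[|H|^2&+(p-4)|\nabla F|^2-|\Delta u|^2\\
&-(p-4)\frac{\langle\nabla F,\nabla u\rangle}{F}\Delta u+\Ric(\nabla u,\nabla u)\Big].
\end{align*}
Since $|\Delta u|\le\sqrt n\,|H|$, the third and fourth terms in the bracket have modulus at most $C|H||\Delta u|$. By \eqref{eq:kato}, the first two add up to at least $c|H|^2-C|H||\Delta u|$, where
\[
c=1-(4-p)_+\frac{n-1}{n}.
\]
This constant is positive, because $(4-p)(n-1)<(4-n)(n-1)=n-(n-2)^2\le n$. By Young's inequality and $F\ge1$, we obtain
\[
\Div X\ge F^{p-4}\left[c|H|^2-C|H||\Delta u|-(\kappa+\rho)F^2\right]\ge\frac c2E-CQ.
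\]
Next, since $|u|\le1$,
\begin{align*}
\Div Y&=F^{p-2}|\nabla u|^2+uF^{p-2}\Delta u+(p-2)uF^{p-3}\langle\nabla F,\nabla u\rangle\\
&\ge F^p-F^{p-2}-CF^{p-2}|H|\ \ge\ \frac12F^p-Q-C_1E.
\end{align*}
Therefore $Z=Y+\frac2c(C_1+1)X$ satisfies
\[
\Div Z\ge\frac12F^p+E-CQ,\qquad|Z|\le F^{p-1}+C\left(F^{p-2}E\right)^{1/2}.
\]

Let $\eta=\min\{1,(2-8d(x,\cdot))_+\}$. This function equals $1$ on $B_{1/8}(x)$, vanishes outside $B_{1/4}(x)$ and has $|\nabla\eta|\le8$. Integrating by parts on $B_{1/4}(x)$,
\[
\int\eta^p\Div Z\le8p\int\eta^{p-1}|Z|\le\int\left[8p(\eta F)^{p-1}+\eta^pE+C(\eta F)^{p-2}\right].
\]
When we insert the lower bound for $\Div Z$, the terms $\eta^pE$ cancel. What remains is
\begin{align*}
\frac12\int(\eta F)^p&\le C\int\left[(\eta F)^{p-1}+(\eta F)^{p-2}\left(1+\rho+|\Delta u|^2\right)\right]\\
&\le\frac14\int(\eta F)^p+C\int_{B_{1/4}(x)}\left(1+\rho^{p/2}+|\Delta u|^p\right),
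\end{align*}
again by Young's inequality. As $|\nabla u|\le F$, this proves \eqref{eq:local}.
\end{proof}

It remains to combine the last two lemmas and to average over $x$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u\in C_c^\infty(M)$ and set
\[
G=|\Delta u|^p+|u|^p+|u|^{p-q}|\nabla u|^q.
\]
Given $x\in M$, choose a point $y$ where $|u|$ attains its maximum on the closure of $B_{1/4}(x)$. Since $B_{1/4}(x)\subseteq B_1(y)$ and $\varepsilon\le1$, the last term of \eqref{eq:local} is at most $2C|u(y)|^pV(y)$. Since $B_{1/8}(y)\subseteq B_{1/2}(x)$, Lemma \ref{lem:morrey} then gives
\begin{equation}\label{eq:ball}
\int_{B_{1/8}(x)}|\nabla u|^p\le C\int_{B_{1/2}(x)}G,\qquad\forall x\in M.
\end{equation}

Applying \eqref{eq:morrey} to the constant function $1$, we find a constant $D$ such that $V(z)\le D\vol B_{1/8}(z)$ for all $z\in M$. If $d(x,z)<1/2$, then $B_{1/8}(z)\subseteq B_1(x)$. Hence $V(z)\le DV(x)$, and by symmetry $V(x)\le DV(z)$. It follows that
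\[
D^{-2}\le\int_{B_{1/8}(z)}\frac{dx}{V(x)}\le\int_{B_{1/2}(z)}\frac{dx}{V(x)}\le D,\qquad\forall z\in M,
\]
where $dx$ is the Riemannian measure. Divide \eqref{eq:ball} by $V(x)$ and integrate over $x\in M$. By Fubini's theorem and Young's inequality,
\[
\int_M|\nabla u|^p\le CD^3\int_MG\le\frac12\int_M|\nabla u|^p+C\int_M\left(|u|^p+|\Delta u|^p\right).
\]
All the integrals are finite, so \eqref{eq:GE} follows.
\end{proof}

\begin{remark}
Any $q\in(n,p)$ would serve equally well, and the constant $A$ depends only on $q$, $n$ and $K$. The same proof therefore gives \eqref{eq:GE} when $k(q/2,1,K)\le\varepsilon(q,n,K)$ and $k(p/2,1,K)$ is merely finite. The constant in \eqref{eq:GE} then depends also on $q$ and on $k(p/2,1,K)$. We do not recover the pointwise gradient bound of \cite{DWZ}, which Theorem \ref{thm:main} does not require.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ch} I. Chavel, \emph{Riemannian geometry: a modern introduction}, 2nd ed., Cambridge University Press, 2006.

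\bibitem{C} L. Chen, \emph{Segment inequality and almost rigidity structures for integral Ricci curvature}, arXiv:2010.01269.

\bibitem{CTT} L.-J. Cheng, A. Thalmaier and J. Thompson, \emph{Quantitative $C^1$-estimates by Bismut formulae}, J. Math. Anal. Appl. 465 (2018), 803--813.

\bibitem{CD} T. Coulhon and X. T. Duong, \emph{Riesz transform and related inequalities on noncompact Riemannian manifolds}, Comm. Pure Appl. Math. 56 (2003), 1728--1751.

\bibitem{DWZ} X. Dai, G. Wei and Z. Zhang, \emph{Local Sobolev constant estimate for integral Ricci curvature bounds}, Adv. Math. 325 (2018), 1--33.

\bibitem{GP} B. G\"uneysu and S. Pigola, \emph{The Calder\'on--Zygmund inequality and Sobolev spaces on noncompact Riemannian manifolds}, Adv. Math. 281 (2015), 353--393.

\bibitem{L} P.-L. Lions, \emph{Quelques remarques sur les probl\`emes elliptiques quasilin\'eaires du second ordre}, J. Analyse Math. 45 (1985), 234--254.

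\bibitem{MO} J. Magniez and E. M. Ouhabaz, \emph{$L^p$-estimates for the heat semigroup on differential forms, and related problems}, arXiv:1705.06945.

\bibitem{MMPV} L. Marini, S. Meda, S. Pigola and G. Veronelli, \emph{$L^p$ gradient estimates and Calder\'on--Zygmund inequalities under Ricci lower bounds}, arXiv:2207.08545.

\bibitem{MPV} L. Marini, S. Pigola and G. Veronelli, \emph{Gradient estimates under integral Ricci bounds}, arXiv:2204.04002.

\bibitem{MWZ} C. Meng, H. Wang and W. Zhao, \emph{Hardy type inequalities on closed manifolds via Ricci curvature}, arXiv:1910.02372.

\bibitem{PW} P. Petersen and G. Wei, \emph{Relative volume comparison with integral curvature bounds}, Geom. Funct. Anal. 7 (1997), 1031--1045.

\bibitem{P} S. Pigola, \emph{Global Calder\'on--Zygmund inequalities on complete Riemannian manifolds}, arXiv:2011.03220.

\bibitem{Y} S.-T. Yau, \emph{Harmonic functions on complete Riemannian manifolds}, Comm. Pure Appl. Math. 28 (1975), 201--228.

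\end{thebibliography}

\end{document}
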